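\documentclass[10pt]{article}
\usepackage[hmargin=1in,height=9.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\widehat{\mathfrak{P}}}
\newcommand{\sE}{\underline{\mathscr{E}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\bf On the Value of the Robust Dynkin Game: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

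\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Yao on the robust Dynkin game over a non-dominated set of probabilities. The theorem says that the lower and upper values of the conservative player agree, and that the first time $\tau_*$ at which the value touches the lower payoff is optimal for her. It also says that the value plus the accumulated running payoff is continuous, and is a submartingale for the lower nonlinear expectation until $\tau_*$. The payoffs may be unbounded, and we use only part of the original hypotheses.

The proof iterates one inequality along a time grid, and stops as soon as the value is at or below the maximum of the lower payoff over the preceding step. It needs no approximating games and no essential suprema. We also obtain the optimal triplet directly, without the theory of optimal stopping with random maturity.

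\smallskip\noindent
{\bf Keywords:} robust Dynkin game, nonlinear expectation, weak stability under pasting, martingale approach, optimal triplet.
\end{abstract}

\section{Introduction}

We consider a Dynkin game on the space $\Omega$ of continuous paths, where the law of the path is only known to lie in a possibly non-dominated set $\cP$. Players 1 and 2 pick stopping times $\tau$ and $\gamma$, and Player 2 pays Player 1 the amount
\[
R(\tau,\gamma):=\int_0^{\tau\wedge\gamma}g_r\,dr+\one_{\{\tau\le\gamma\}}L_\tau+\one_{\{\gamma<\tau\}}U_\gamma ,
\]
where $L\le U$. Player 1 guards against the worst $\gamma$ and the worst $\bP\in\cP$ together. She has a lower value process $\uV$ if she commits first, and an upper value process $\oV$ if she commits last.

Bayraktar and Yao \cite[Theorem 4.1]{RDG} proved that $\uV=\oV=:V$ and that $\tau_*:=\inf\{t:V_t=L_t\}$ is optimal for Player 1. They also proved that $V+\int_0^\cdot g_r\,dr$ is a submartingale for the lower nonlinear expectation until $\tau_*$. We prove this result in full as Theorem \ref{thm:main}, using only textbook probability.

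To explain the argument, take $g=0$. Suppose that Nature follows $\bP$ and Player 2 waits until time $s$, after which both play almost optimally. Player 1 can either stop before $s$ or accept $\oV_s$. Hence
\begin{equation}\label{eq:idea}
\oV_t\le \E_\bP\Big[\,\oV_s\vee\max_{[t,s]}L\;\Big|\;\cF_t\Big].
\end{equation}
One would like to iterate \eqref{eq:idea} over a grid with $n$ steps. Replacing the maximum by $L_s$ costs the oscillation of $L$ at each step, and these costs do not add up to something small: for Brownian $L$ their sum has order $\sqrt n$. The proof in \cite{RDG}, which adapts an idea of Nutz and Zhang \cite{NZ}, confines Player 1 to a grid. This creates new value processes $V^n$, whose dynamic programming, path regularity, convergence and hitting times must then be studied.

We leave the maximum in place and stop at the first grid point $\sigma_n$ where it is active, that is, where $\oV$ is at most the maximum of $L$ over the step just completed. Before $\sigma_n$, \eqref{eq:idea} is an exact submartingale inequality. \emph{The oscillation of $L$ is therefore paid once, at $\sigma_n$, and not $n$ times.} The time $\sigma_n$ is then used twice.
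\begin{itemize}
\item It is an explicit, almost optimal strategy for Player 1 that depends on neither $\bP$ nor $\gamma$. This gives a reverse form of \eqref{eq:idea} in a few lines, and the two inequalities imply that $\oV$ is continuous.
\item Once $\oV$ is continuous, $\liminf_n\sigma_n\ge\tau_*$ on every path. Dominated convergence under a fixed $\bP$ finishes the proof.
\end{itemize}
In this way we dispense with three parts of the original proof: the processes $V^n$ and their convergence \cite[Proposition 3.3]{RDG}, the essential-supremum argument for the supersolution principle \cite[Proposition 3.2]{RDG}, and the triple limit in \cite[Lemma A.1]{RDG}. The hypotheses on grid-valued stopping times and on the $V^n$ become unnecessary as well.

For bounded payoffs and weakly compact $\cP$, \cite[Theorem 6.1]{RDG} deduces from the main theorem of \cite{RM} that $V_0=\E_{\bP_*}[R(\tau_*,\gamma_*)]$ for some $(\bP_*,\gamma_*)$. In Theorem \ref{thm:triplet} we prove this directly, with $\gamma_*$ the first time at which $V$ touches $U$.

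\medskip\noindent
{\bf Relevant Literature.}
Stopping games originate with Dynkin \cite{Dynkin}. Under a single probability they can be solved by martingale methods \cite{LM} or by doubly reflected backward equations \cite{CK}. For non-dominated models, see Dolinsky \cite{Dolinsky} in discrete time, and Matoussi, Piozin and Possama\"i \cite{MPP} for the link with second-order backward equations. Problems with a single stopper are treated in \cite{ETZ,RM} when Nature cooperates, and in \cite{NZ,ROS} when Nature is an adversary. Perninge \cite{Per1,Per2} recently obtained the value and the first-contact rule for possibly degenerate path-dependent controller-stopper games, using control randomization and backward equations with constrained jumps. For the theorem considered here, with two stoppers, the only earlier proof we know is that of \cite{RDG}.

Several of our ingredients are borrowed. Inequality \eqref{eq:idea} is a consequence of \cite[Proposition 3.1]{RDG}, and we reprove it by the same method of pasting over small balls; see also \cite{STZ,ROS}. Countable families of stopping times like the one in Lemma \ref{lem:count} appear in \cite{ROS,RDG}, where they serve the maximizing player. The use of a first-contact rule on a grid to avoid measurable selection of stopping times comes from \cite{NZ}, where the rule is built from the discrete-time value. The step from two dynamic programming inequalities to continuity follows \cite[Proposition 3.4]{RDG}. Theorem \ref{thm:triplet} uses the classical fact that a hitting time is continuous at a given path for all but countably many levels \cite[Chapter VI]{JS}. Hitting times of nearby levels are also compared in \cite{ETZ,RM,Per2}. Our main contribution is the time $\sigma_n$, built from $\oV$ itself, and its two uses above.

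\medskip
After fixing notation, we list the standing assumptions in Section \ref{sec:paste}. Section \ref{sec:dpp} states the inequalities for the upper value. Sections \ref{sec:main} and \ref{sec:triplet} state the two theorems, and all proofs are in Section \ref{sec:proofs}. Results of \cite{RDG} are numbered as in its arXiv version.

\subsection{Notation and Preliminaries}

Fix $d\in\N$ and $T\in(0,\infty)$. For $t\in[0,T]$, let $\Omega^t$ be the space of continuous paths $x:[t,T]\to\mathbb R^d$ with $x(t)=0$. Let $B^t$ be its canonical process and $\{\cF^t_s\}_{s\in[t,T]}$ the raw filtration of $B^t$. Put
\[
\|x\|_{t,s}:=\max_{r\in[t,s]}|x(r)|,\qquad O^s_\delta(x):=\{x'\in\Omega^t:\|x'-x\|_{t,s}<\delta\}\in\cF^t_s .
\]
Under $\|\cdot\|_{t,T}$ the space $\Omega^t$ is separable and complete, and $\cF^t_T$ is its Borel $\sigma$-field. A Borel function is $\cF^t_s$-measurable exactly when it depends only on the path up to time $s$. We write $\cT^t$ for the set of $[t,T]$-valued stopping times, and $\cT^t_s:=\{\tau\in\cT^t:\tau\ge s\}$. The superscript $0$ is omitted.

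A \emph{modulus} is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0+)=0$. A process $X$ on $\Omega$ is \emph{uniformly continuous with modulus $\rho$} if, for all $(t,\omega)$ and $(t',\omega')$,
\begin{equation}\label{eq:uc}
|X_t(\omega)-X_{t'}(\omega')|\le\rho\big(|t-t'|+\|\omega(\cdot\wedge t)-\omega'(\cdot\wedge t')\|_{0,T}\big).
\end{equation}
Such a process is adapted and has continuous paths.

We use two facts from \cite[Chapter 1]{KS}, both valid for raw filtrations. The first time a continuous adapted process hits a closed set is a stopping time. The optional sampling theorem holds at bounded stopping times for discrete-time submartingales and for continuous ones.

\subsection{Shifted Processes and Conditioning}

Let $t\le s$, $x\in\Omega^t$ and $y\in\Omega^s$. The path $x\otimes_s y\in\Omega^t$ equals $x$ on $[t,s]$ and $x(s)+y$ on $[s,T]$. For a random variable $\xi$ on $\Omega^t$ we set $\xi^{s,x}(y):=\xi(x\otimes_s y)$, and we shift processes in the same way. Shifting preserves measurability and adaptedness. For $\tau\in\cT^t$,
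\begin{equation}\label{eq:galm}
\tau^{s,x}\equiv\tau(x)\ \text{ if }\tau(x)\le s,\qquad \tau^{s,x}\in\cT^s\ \text{ if }\tau(x)\ge s .
\end{equation}
Given a probability $\bP$ on $\Omega^t$, its regular conditional distributions \cite[Chapter 1]{SV} yield probabilities $\bP^{s,x}$ on $\Omega^s$ such that, for each $\xi\in L^1(\bP)$,
\begin{equation}\label{eq:rcpd}
\E_{\bP^{s,x}}[\xi^{s,x}]=\E_\bP[\xi\mid\cF^t_s](x)\qquad\text{for $\bP$-a.e. }x .
\end{equation}

\section{Weak Stability under Pasting}\label{sec:paste}

\noindent{\bf Assumption on the payoffs.}

\smallskip\noindent
{\bf (A)} The real-valued processes $g,L,U$ are uniformly continuous with a common modulus $\rho_0$, and $L\le U$.

\smallskip
In the game started at $(t,\omega)\in[0,T]\times\Omega$, the choices $\tau,\gamma\in\cT^t$ produce the payment
\[
R^{t,\omega}(\tau,\gamma):=\int_t^{\tau\wedge\gamma}g^{t,\omega}_r\,dr+\one_{\{\tau\le\gamma\}}L^{t,\omega}_\tau+\one_{\{\gamma<\tau\}}U^{t,\omega}_\gamma .
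\]
Let $\fP_t$ be the set of probabilities on $\Omega^t$ under which $\max_{[t,T]}(|L^{t,\omega}|\vee|U^{t,\omega}|)+\int_t^T|g^{t,\omega}_r|\,dr$ is integrable. This set does not depend on $\omega$, because (A) gives
\begin{equation}\label{eq:shift}
|X^{t,\omega}_r-X^{t,\omega'}_r|\le\rho_0(\|\omega-\omega'\|_{0,t})\qquad\text{for }X=g,L,U\text{ and }r\in[t,T].
\end{equation}

\noindent{\bf Assumptions on the probabilities.}

\smallskip\noindent
{\bf (P1)} For each $(t,\omega)$ we are given a nonempty set $\cP(t,\omega)\subset\fP_t$ that depends on $\omega$ only through $\omega|_{[0,t]}$. We write $\cP:=\cP(0,\omega)$.

\smallskip
The next two conditions are required for all $0\le t<s\le T$, $\omega\in\Omega$ and $\bP\in\cP(t,\omega)$, with a fixed modulus $\widehat\rho_0$.

\smallskip\noindent
{\bf (P2)} The space $(\Omega^t,\cF^t_T,\bP)$ has an extension $(\Omega^t,\cF',\bP')$ with a set $\Omega'\in\cF'$ of full $\bP'$-measure such that $\bP^{s,x}\in\cP(s,\omega\otimes_t x)$ for all $x\in\Omega'$.

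\smallskip\noindent
{\bf (P3)} Let $\delta>0$ be rational and let $A_0,\dots,A_\lambda\in\cF^t_s$ partition $\Omega^t$. For $1\le j\le\lambda$, suppose that $A_j\subset O^s_\delta(x_j)$ and $\bP_j\in\cP(s,\omega\otimes_t x_j)$, where $x_j\in\Omega^t$. Then some $\widehat\bP\in\cP(t,\omega)$ has the following properties.
\begin{itemize}
\item[(i)] $\widehat\bP=\bP$ on $\cF^t_s$.
\item[(ii)] For each $\wp\in\cT^s$ there are $\wp_1,\dots,\wp_\lambda\in\cT^t_s$ such that, for all $A\in\cF^t_s$ and $\tau\in\cT^t_s$,
\begin{multline}\label{eq:P3}
\sum_{j=1}^\lambda\E_{\widehat\bP}\big[\one_{A\cap A_j}R^{t,\omega}(\tau,\wp_j)\big]\\
\le\sum_{j=1}^\lambda\int_{A\cap A_j}\Big(\sup_{\varsigma\in\cT^s}\E_{\bP_j}\big[R^{s,\omega\otimes_t x}(\varsigma,\wp)\big]+\int_t^s g^{t,\omega}_r(x)\,dr\Big)\bP(dx)+\widehat\rho_0(\delta).
\end{multline}
\end{itemize}
By (A), the $j$-th integrand on the right is continuous in $x$ and bounded on $A_j$.

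\begin{rem}\label{rem:P3}
(1) Conditions (A), (P1) and (P2) are those of \cite{RDG}. We have made explicit that $\cP(t,\omega)$ is nonempty, which is tacit there and absorbs \cite[Assumption 2.1]{RDG}. Our (P3) is a part of the condition of that name in \cite{RDG}. We have dropped the requirement that $\widehat\bP=\bP$ on all measurable subsets of $A_0$, and the versions of \eqref{eq:P3} for grid-valued $\tau$ and $\varsigma$.

(2) As in the statement of (P3) in \cite{RDG}, a single $\wp$ serves all cells in \eqref{eq:P3}. The proof of \cite[Proposition 3.1]{RDG} applies the condition with a different stopping time on each cell. We use only the stated form, so our proof covers both readings. This is the only reason for Lemma \ref{lem:count} below.
\end{rem}

Condition (P2) enters only through the following observation.

\begin{lemm}\label{lem:cond}
Let $t\le s$ and $\bP\in\cP(t,\omega)$. Let $\eta$ and $\xi$ be random variables on $\Omega^t$, with $\xi\in L^1(\bP)$. If $\eta(x)\le\E_\bQ[\xi^{s,x}]$ for all $x\in\Omega^t$ and $\bQ\in\cP(s,\omega\otimes_t x)$, then $\eta\le\E_\bP[\xi\mid\cF^t_s]$, $\bP$-a.s.
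\end{lemm}

\section{Dynamic Programming Inequalities}\label{sec:dpp}

The lower and upper values of Player 1 are
\[
\uV_t(\omega):=\sup_{\tau\in\cT^t}\,\inf_{\gamma\in\cT^t}\,\inf_{\bP\in\cP(t,\omega)}\E_\bP[R^{t,\omega}(\tau,\gamma)],\qquad
\oV_t(\omega):=\inf_{\bP\in\cP(t,\omega)}\,\inf_{\gamma\in\cT^t}\,\sup_{\tau\in\cT^t}\E_\bP[R^{t,\omega}(\tau,\gamma)].
\]
Clearly $\uV\le\oV$. From now on we assume (A), (P1)--(P3) and the next two conditions.

\begin{assum}\label{as:1}
For some modulus $\rho_1\ge\rho_0$, we have $|\oV_t(\omega)-\oV_t(\omega')|\le\rho_1(\|\omega-\omega'\|_{0,t})$ for all $t,\omega,\omega'$.
\end{assum}

\begin{assum}\label{as:2}
For each $\alpha>0$ there is a modulus $\bar\rho_\alpha$ such that
\[
\E_\bP\big[\rho_1\big(\delta+\|B^t\|_{t,(t+\delta)\wedge T}\big)\big]\le\bar\rho_\alpha(\delta)
\]
whenever $t<T$, $\|\omega\|_{0,t}<\alpha$, $\bP\in\cP(t,\omega)$ and $\delta\in(0,T]$.
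\end{assum}

These are special cases of \cite[Assumptions 3.1 and 3.2]{RDG}. There the first bound is also imposed on every $V^n$, and the second on the increments of $B^t$ after every stopping time.

We absorb the running payoff by setting
\[
G_t:=\int_0^t g_r\,dr,\qquad \ell:=L+G,\qquad u:=U+G,\qquad Y:=\oV+G,
\]
and
\begin{gather*}
H^{t,\omega}(\tau,\gamma):=R^{t,\omega}(\tau,\gamma)+G_t(\omega)=\one_{\{\tau\le\gamma\}}\ell^{t,\omega}_\tau+\one_{\{\gamma<\tau\}}u^{t,\omega}_\gamma,\\
J_t(\omega;\bP,\gamma):=\sup_{\tau\in\cT^t}\E_\bP[H^{t,\omega}(\tau,\gamma)].
\end{gather*}
Thus $Y_t(\omega)$ is the infimum of $J_t(\omega;\bP,\gamma)$ over $\bP\in\cP(t,\omega)$ and $\gamma\in\cT^t$. The choices $\tau=t$ and $\gamma=t$ show that
\begin{equation}\label{eq:between}
\ell\le Y\le u,\qquad Y_T=\ell_T .
\end{equation}
With $\rho:=(1+T)\rho_1$, condition (A) and Assumption \ref{as:1} give
\begin{equation}\label{eq:space}
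|X_t(\omega)-X_t(\omega')|\le\rho(\|\omega-\omega'\|_{0,t})\qquad\text{for }X_t=\ell_t,\ u_t,\ Y_t,\ J_t(\,\cdot\,;\bP,\gamma),
\end{equation}
where $\bP\in\fP_t$ and $\gamma\in\cT^t$ are arbitrary. In particular $Y$ is adapted.

\smallskip\noindent
{\bf Convention.} When a starting point $(t,\omega)$ is fixed, we omit the superscript $t,\omega$ from $\ell,u,Y,H$. These are then defined on $\Omega^t$, and $Y_t$ is the constant $Y_t(\omega)$. We also put
\[
M:=\max_{[t,T]}\big(|\ell|\vee|u|\big),\qquad
e_n:=\max\big\{|\ell_r-\ell_{r'}|\vee|u_r-u_{r'}|:\ r,r'\in[t,T],\ |r-r'|\le T/n\big\}.
\]
The variable $M$ dominates $|Y|$ and $|H|$, and it is integrable under every $\bP\in\fP_t$. Since $e_n\le2M$ and the paths of $\ell$ and $u$ are continuous,
\begin{equation}\label{eq:en}
e_n\to0\quad\text{pointwise and in }L^1(\bP),\qquad\bP\in\fP_t .
\end{equation}
Given $s\in[t,T]$ and $n\in\N$, the \emph{grid from $s$} consists of the points $s_i:=s+i(T-s)/n$, $0\le i\le n$. For $\theta\in\cT^t$, let $\theta^n$ be the smallest grid point that is at least $\theta$. Then $\theta^n\in\cT^t_s$, and $\theta\le\theta^n\le\theta+T/n$ on $\{\theta\ge s\}$.

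\smallskip
Player 2 needs only countably many stopping times.

\begin{lemm}\label{lem:count}
For each $t$ there is a sequence $(\gamma_k)_{k\in\N}$ in $\cT^t$ such that $\inf_k J_t(\omega;\bP,\gamma_k)=\inf_{\gamma\in\cT^t}J_t(\omega;\bP,\gamma)$ for all $\omega\in\Omega$ and $\bP\in\fP_t$.
\end{lemm}

In the next three propositions $(t,\omega)$ is fixed. The first is our only use of (P3).

\begin{prop}\label{prop:up}
For $s\in(t,T]$ and $\bP\in\cP(t,\omega)$,
\[
Y_t\le\E_\bP\Big[Y_s\vee\max_{[t,s]}\ell\Big].
\]
\end{prop}

The second is the central step. It involves $Y$ at finitely many times only, so it needs no path regularity.

\begin{prop}\label{prop:grid}
Let $s\in[t,T]$ and $n\in\N$. On the grid from $s$, define
\[
\sigma_n:=\min\Big\{s_i:\ 1\le i\le n,\ \ Y_{s_i}\le\max_{[s_{i-1},s_i]}\ell\Big\}.
\]
Then $\sigma_n\in\cT^t_s$ and
\begin{equation}\label{eq:contact}
Y_{\sigma_n}\le\ell_{\sigma_n}+e_n .
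\end{equation}
Moreover, for all $\bP\in\cP(t,\omega)$ and $\theta\in\cT^t$,
\begin{equation}\label{eq:grid}
Y_s\le\E_\bP\big[Y_{\sigma_n\wedge\theta^n}+e_n\;\big|\;\cF^t_s\big],\qquad\bP\text{-a.s.}
\end{equation}
\end{prop}

Letting Player 1 use $\sigma_n$, we obtain a counterpart of Proposition \ref{prop:up}.

\begin{prop}\label{prop:low}
For $s\in(t,T]$,
\[
Y_t\ge\inf_{\bP\in\cP(t,\omega)}\E_\bP\Big[Y_s\wedge\min_{[t,s]}u\Big].
\]
\end{prop}

The two bounds, together with Assumption \ref{as:2}, control the increments of $\oV$.

\begin{prop}\label{prop:cont}
Every path of $\oV$, and hence of $Y$, is continuous.
\end{prop}

\section{Main Result}\label{sec:main}

For a random variable $\xi$ on $\Omega$, the lower nonlinear expectation is
\[
\sE_t[\xi](\omega):=\inf_{\bP\in\cP(t,\omega)}\E_\bP[\xi^{t,\omega}],
\]
provided that $\xi^{t,\omega}$ is integrable under each $\bP\in\cP(t,\omega)$. The following theorem has the conclusions of \cite[Theorem 4.1]{RDG}, and its hypotheses are implied by the ones made there.

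\begin{thm}\label{thm:main}
Assume {\rm(A)}, {\rm(P1)--(P3)} and Assumptions \ref{as:1} and \ref{as:2}.

\noindent{\rm(1)} The values coincide: $V:=\uV=\oV$. For each $(t,\omega)\in[0,T]\times\Omega$, the time
\[
\tau^*_{(t,\omega)}:=\inf\{s\in[t,T]:V^{t,\omega}_s=L^{t,\omega}_s\}
\]
belongs to $\cT^t$, and
\begin{equation}\label{eq:opt}
V_t(\omega)=\inf_{\gamma\in\cT^t}\,\inf_{\bP\in\cP(t,\omega)}\E_\bP\big[R^{t,\omega}(\tau^*_{(t,\omega)},\gamma)\big].
\end{equation}

\noindent{\rm(2)} The process $Y=V+\int_0^\cdot g_r\,dr$ is adapted, and all its paths are continuous. With $\tau_*:=\inf\{t\in[0,T]:V_t=L_t\}\in\cT$, we have
\begin{equation}\label{eq:sub}
Y_{\tau_*\wedge\zeta\wedge t}(\omega)\le\sE_t[Y_{\tau_*\wedge\zeta}](\omega)\qquad\text{for all }\zeta\in\cT\text{ and }(t,\omega)\in[0,T]\times\Omega .
\end{equation}
\end{thm}

\section{The Optimal Triplet}\label{sec:triplet}

Under a compactness condition, the infimum in \eqref{eq:opt} is attained at time $0$. This section is not needed for Theorem \ref{thm:main}.

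\begin{thm}\label{thm:triplet}
In the setting of Theorem \ref{thm:main}, suppose that $g,L,U$ are bounded and that $\cP$ is weakly compact. Let $\gamma_*:=\inf\{t\in[0,T]:V_t=U_t\}\wedge T$. Then $V_0=\E_{\bP_*}[R(\tau_*,\gamma_*)]$ for some $\bP_*\in\cP$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 6.1]{RDG}. In that theorem $g=0$, the payoffs are bounded and satisfy (A), the sets $\cP(t,\omega)=\cP_t$ do not depend on $\omega$, and $\cP_0$ is weakly compact. Assumption \ref{as:1} then follows from \eqref{eq:shift}, with $\rho_1=\rho_0$. Assumption \ref{as:2} and (P2) are contained in conditions (H2) and (H3) there. Condition (H4) says that, for the data in (P3), the probability
\[
\widehat\bP(A):=\bP(A\cap A_0)+\sum_{j=1}^\lambda\int_{A_j}\E_{\bP_j}[(\one_A)^{s,x}]\,\bP(dx)
\]
lies in $\cP_t$. It clearly satisfies (P3)(i). For (P3)(ii), take $\wp_j(x\otimes_s y):=\wp(y)$. If $\tau\in\cT^t_s$, then $\tau^{s,x}\in\cT^s$ and $(R^{t,\omega}(\tau,\wp_j))^{s,x}=R^{s,\omega\otimes_t x}(\tau^{s,x},\wp)$. So \eqref{eq:P3} holds with no error term.
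\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the lemmas}

\begin{proof}[\bf Proof of Lemma \ref{lem:cond}]
If $s=t$, take $\bQ=\bP$. If $s>t$, then by (P2) and \eqref{eq:rcpd} the event $\{\eta\le\E_\bP[\xi\mid\cF^t_s]\}\in\cF^t_T$ contains $\Omega'$ up to a $\bP$-null set. It therefore has measure one under $\bP'$, and hence under $\bP$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:count}]
We may assume $t<T$, and we use the grids from $t$. For each $r$, fix a countable algebra $\mathcal C_r$ that generates $\cF^t_r$. Let $(\gamma_k)$ list the stopping times
\[
x\mapsto\min\big(\{s_i:x\in C_i\}\cup\{T\}\big),\qquad n\in\N,\quad C_i\in\mathcal C_{s_i}\ \ (0\le i\le n).
\]
Fix $\omega$, $\bP$ and $\gamma$. For every $\tau$ we have $H(\tau,\gamma^n)\le H(\tau,\gamma)+e_n$. Indeed, the two payoffs agree if $\tau\le\gamma$, and otherwise $H(\tau,\gamma^n)\le u_{\tau\wedge\gamma^n}\le u_\gamma+e_n$. It follows that
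\[
J_t(\omega;\bP,\gamma_k)\le J_t(\omega;\bP,\gamma)+\E_\bP[e_n]+2\E_\bP\big[M\one_{\{\gamma_k\ne\gamma^n\}}\big].
\]
The term $\E_\bP[e_n]$ is small for large $n$. For fixed $n$, each event $\{\gamma^n=s_i\}$ can be approximated in $\bP$-measure by sets of the generating algebra $\mathcal C_{s_i}$. So a suitable $k$ makes $\bP(\gamma_k\ne\gamma^n)$, and with it the last term, arbitrarily small.
\end{proof}

\subsection{Proofs of the propositions in Section \ref{sec:dpp}}

\begin{proof}[\bf Proof of Proposition \ref{prop:up}]
Put $\xi:=Y_s\vee\max_{[t,s]}\ell$ and fix $\eps>0$. Let $(\gamma_k)\subset\cT^s$ be given by Lemma \ref{lem:count} at time $s$.

\smallskip\noindent
{\bf 1)} \emph{The partition.} Let $K_m$ be the set of $x\in\Omega^t$ such that
\begin{equation}\label{eq:near}
J_s(\omega\otimes_t x;\bQ,\gamma_k)\le Y_s(x)+\eps\qquad\text{for some }\bQ\in\cP(s,\omega\otimes_t x)\text{ and }k\le m .
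\end{equation}
These sets increase to $\Omega^t$. So do their closures $\overline K_m$, which are Borel. Choose first $m$, and then a rational $\delta>0$, such that
\[
K_m\neq\emptyset,\qquad\E_\bP\big[M\one_{\Omega^t\setminus\overline K_m}\big]<\eps,\qquad 2\rho(\delta)+m\widehat\rho_0(\delta)\le\eps .
\]
Let $(x_j)$ be a dense sequence in $K_m$. The balls $O^s_\delta(x_j)$ cover $\overline K_m$. Hence, for $\lambda$ large, the complement $A_0$ of the union of the first $\lambda$ balls satisfies $\E_\bP[M\one_{A_0}]<\eps$. For $1\le j\le\lambda$, put $A_j:=O^s_\delta(x_j)\setminus\bigcup_{i<j}O^s_\delta(x_i)$, and let $(\bP_j,k_j)$ realize \eqref{eq:near} at $x_j$. Two applications of \eqref{eq:space} give
\begin{equation}\label{eq:cell}
J_s(\omega\otimes_t x;\bP_j,\gamma_{k_j})\le Y_s(x)+\eps+2\rho(\delta),\qquad x\in A_j .
\end{equation}

\noindent
{\bf 2)} \emph{Pasting.} Let $\widehat\bP$ be given by (P3). For $k\le m$, let $\wp^k_1,\dots,\wp^k_\lambda$ correspond to $\wp=\gamma_k$ in (P3)(ii), and define
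\[
\widehat\gamma:=s\one_{A_0}+\sum_{j=1}^\lambda\wp^{k_j}_j\one_{A_j}\in\cT^t_s .
\]
Take any $\tau\in\cT^t$ and put $S:=\{\tau\ge s\}\setminus A_0\in\cF^t_s$. For each $k\le m$, apply \eqref{eq:P3} with $\wp=\gamma_k$, the stopping time $\tau\vee s$, and $A=S\cap\bigcup_{j:k_j=k}A_j$. Sum these $m$ inequalities, and add $G_t(\omega)\widehat\bP(S)=G_t(\omega)\bP(S)$ to both sides. Using \eqref{eq:cell}, we obtain
\[
\E_{\widehat\bP}[\one_S H(\tau,\widehat\gamma)]
\le\sum_{j=1}^\lambda\int_{S\cap A_j}J_s(\omega\otimes_t x;\bP_j,\gamma_{k_j})\,\bP(dx)+m\widehat\rho_0(\delta)
\le\E_\bP[\one_S\,\xi]+2\eps .
\]
On $S^c=\{\tau<s\}\cup A_0$ we have $H(\tau,\widehat\gamma)=H(\tau,s)\le\xi+2M\one_{A_0}$. Since $H(\tau,s)$ is $\cF^t_s$-measurable, (P3)(i) gives
\[
\E_{\widehat\bP}[\one_{S^c}H(\tau,\widehat\gamma)]=\E_\bP[\one_{S^c}H(\tau,s)]\le\E_\bP[\one_{S^c}\,\xi]+2\eps .
\]
Adding the two bounds and taking the supremum over $\tau$, we get $Y_t\le J_t(\omega;\widehat\bP,\widehat\gamma)\le\E_\bP[\xi]+4\eps$.
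\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:grid}]
The case $s=T$ is trivial, so let $s<T$. The set defining $\sigma_n$ contains $T$ by \eqref{eq:between}, and $\sigma_n$ is a stopping time because $Y$ and $\ell$ are adapted. Put
\[
Z_{s_0}:=Y_s,\qquad Z_{s_i}:=Y_{s_i}\vee\max_{[s_{i-1},s_i]}\ell\qquad(1\le i\le n).
\]
We have $\max_{[s_{i-1},s_i]}\ell\le\ell_{s_i}+e_n$. This proves \eqref{eq:contact}. As $\ell\le Y$, it also shows that $Z\le Y+e_n$ on the grid.

Apply Proposition \ref{prop:up} on $[s_i,s_{i+1}]$ at each starting point $(s_i,\omega\otimes_t x)$. By Lemma \ref{lem:cond},
\[
Y_{s_i}\le\E_\bP[Z_{s_{i+1}}\mid\cF^t_{s_i}],\qquad\bP\text{-a.s.},\quad 0\le i<n .
\]
On $\{\sigma_n>s_i\}$ the left side equals $Z_{s_i}$. Hence $(Z_{\sigma_n\wedge s_i})_{0\le i\le n}$ is a $\bP$-submartingale, and optional sampling gives
\[
Y_s\le\E_\bP[Z_{\sigma_n\wedge\theta^n}\mid\cF^t_s]\le\E_\bP[Y_{\sigma_n\wedge\theta^n}+e_n\mid\cF^t_s].\qedhere
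\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:low}]
Fix $\bP\in\cP(t,\omega)$ and $\gamma\in\cT^t$, and use the grid from $s$. On $\{\gamma\ge s\}$ we have
\[
Y_{\sigma_n\wedge\gamma^n}\le H(\sigma_n,\gamma)+e_n .
\]
If $\sigma_n\le\gamma$, this is \eqref{eq:contact}. If $\gamma<\sigma_n$, it follows from $Y\le u$ and $\gamma\le\sigma_n\wedge\gamma^n\le\gamma+T/n$. On $\{\gamma<s\}$ we have $H(\sigma_n,\gamma)=u_\gamma$. So \eqref{eq:grid} with $\theta=\gamma$ yields
\[
\E_\bP\Big[Y_s\wedge\min_{[t,s]}u\Big]
\le\E_\bP\big[\one_{\{\gamma<s\}}u_\gamma+\one_{\{\gamma\ge s\}}Y_s\big]
\le\E_\bP[H(\sigma_n,\gamma)+2e_n]
\le J_t(\omega;\bP,\gamma)+2\E_\bP[e_n].
\]
Let $n\to\infty$, and take the infimum over $\bP$ and $\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:cont}]
In this proof we keep the superscripts. Fix $\omega\in\Omega$ and $\alpha>\|\omega\|_{0,T}$. Let $t<s$ be so close that
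\[
h:=s-t+\max_{r\in[t,s]}|\omega(r)-\omega(t)|\le T,
\]
and put $\eta:=\rho_1(h+\|B^t\|_{t,(t+h)\wedge T})$. By \eqref{eq:uc} and Assumption \ref{as:1},
\[
|X^{t,\omega}_r-X_s(\omega)|\le\eta\quad\text{for }X=g,L,U\text{ and }r\in[t,s],\qquad |\oV^{t,\omega}_s-\oV_s(\omega)|\le\eta .
\]
Set $c:=\oV_s(\omega)+G_t(\omega)$ and $\kappa:=(1+T)\eta+(s-t)|g_s(\omega)|$. Since $L_s(\omega)\le\oV_s(\omega)\le U_s(\omega)$, it follows that
\[
c-\kappa\le Y^{t,\omega}_s\wedge\min_{[t,s]}u^{t,\omega}\le Y^{t,\omega}_s\vee\max_{[t,s]}\ell^{t,\omega}\le c+\kappa .
\]
Propositions \ref{prop:up} and \ref{prop:low} and Assumption \ref{as:2} now give
\[
|\oV_t(\omega)-\oV_s(\omega)|=|Y_t(\omega)-c|\le\sup_{\bP\in\cP(t,\omega)}\E_\bP[\kappa]
\le(1+T)\bar\rho_\alpha(h)+(s-t)\max_{r\in[0,T]}|g_r(\omega)| .
\]
As $\omega$ is uniformly continuous, the right side tends to $0$ with $s-t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

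The process $Y$ is adapted by \eqref{eq:space} and continuous by Proposition \ref{prop:cont}. Fix $(t,\omega)$, and let $\tau^*$ be the first zero of $Y-\ell$ in $[t,T]$. It exists by \eqref{eq:between}, and it belongs to $\cT^t$. We claim that
\begin{equation}\label{eq:key}
Y_t\le\E_\bP[Y_\theta]\qquad\text{for all }\bP\in\cP(t,\omega)\text{ and all }\theta\in\cT^t\text{ with }\theta\le\tau^* .
\end{equation}
Apply Proposition \ref{prop:grid} with $s=t$. On every path, $0\le(Y-\ell)_{\sigma_n}\le e_n\to0$, so every limit point of $(\sigma_n)$ is a zero of $Y-\ell$. Hence $\liminf_n\sigma_n\ge\tau^*\ge\theta$, and therefore $\sigma_n\wedge\theta^n\to\theta$. Take expectations in \eqref{eq:grid} and let $n\to\infty$. Since $|Y|\le M$, dominated convergence and \eqref{eq:en} give \eqref{eq:key}.

\smallskip\noindent
{\bf 1)} Let $\gamma\in\cT^t$. From $Y_{\tau^*}=\ell_{\tau^*}$ and $Y\le u$ we get $Y_{\tau^*\wedge\gamma}\le H(\tau^*,\gamma)$. Use \eqref{eq:key} with $\theta=\tau^*\wedge\gamma$, and subtract $G_t(\omega)$. This gives
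\[
\oV_t(\omega)\le\inf_{\gamma\in\cT^t}\,\inf_{\bP\in\cP(t,\omega)}\E_\bP[R^{t,\omega}(\tau^*,\gamma)]\le\uV_t(\omega)\le\oV_t(\omega).
\]
As $(t,\omega)$ was arbitrary, $\uV=\oV$. Thus $\tau^*=\tau^*_{(t,\omega)}$, and \eqref{eq:opt} holds.

\smallskip\noindent
{\bf 2)} We restore the superscripts, put $\nu:=\tau_*\wedge\zeta$, and use \eqref{eq:galm}. If $\nu(\omega)\le t$, then $(Y_\nu)^{t,\omega}$ is the constant $Y_\nu(\omega)$, and \eqref{eq:sub} is an equality. If $\nu(\omega)>t$, then $\theta:=\nu^{t,\omega}$ belongs to $\cT^t$ and satisfies $\theta\le(\tau_*)^{t,\omega}\le\tau^*_{(t,\omega)}$. In this case $(Y_\nu)^{t,\omega}=Y^{t,\omega}_\theta$, which is dominated by $M$. Taking the infimum over $\bP$ in \eqref{eq:key} gives \eqref{eq:sub}. \qed

\subsection{Proof of Theorem \ref{thm:triplet}}

Let $C$ be a bound for $|Y|$. The process $D:=(Y-\ell)\wedge(u-Y)$ is continuous and nonnegative, with $D_T=0$. Define the stopping times
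\[
\theta_a:=\min\{t\in[0,T]:D_t\le a\},\qquad a\ge0 .
\]
They are jointly measurable in $(a,\omega)$, since $\{\theta_a\le t\}=\{\min_{[0,t]}D\le a\}$. As $a\downarrow0$ they increase to $\theta_0=\tau_*\wedge\gamma_*$, and $Y_{\theta_0}=R(\tau_*,\gamma_*)$. Hence the averages
\[
F_\eps:=\frac1\eps\int_\eps^{2\eps}Y_{\theta_a}\,da
\]
are bounded by $C$ and converge pointwise to $R(\tau_*,\gamma_*)$ as $\eps\downarrow0$.

\smallskip\noindent
{\bf 1)} \emph{Each $F_\eps$ is continuous on $\Omega$.} Let $\omega_i\to\omega$. By \eqref{eq:space}, $Y(\omega_i)\to Y(\omega)$ uniformly on $[0,T]$, and $b_i:=\max_t|D_t(\omega_i)-D_t(\omega)|\to0$. Whenever $b_i<a$,
\[
\theta_{a+b_i}(\omega)\le\theta_a(\omega_i)\le\theta_{a-b_i}(\omega).
\]
So $Y_{\theta_a}(\omega_i)\to Y_{\theta_a}(\omega)$ at every continuity point $a>0$ of the monotone function $a\mapsto\theta_a(\omega)$. Only countably many $a$ are excluded, and bounded convergence gives $F_\eps(\omega_i)\to F_\eps(\omega)$.

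\smallskip\noindent
{\bf 2)} \emph{Passage to the limit.} By \eqref{eq:opt} there are $\bP_k\in\cP$ and $\zeta_k\in\cT$ with $\E_{\bP_k}[R(\tau_*,\zeta_k)]\le V_0+1/k$. Along a subsequence, $\bP_k$ converges weakly to some $\bP_*\in\cP$. By \eqref{eq:sub} with constant $\zeta$ and Lemma \ref{lem:cond}, the process $Y_{\cdot\wedge\tau_*}$ is a continuous submartingale under each $\bP_k$. For $a>0$ we also have $R(\tau_*,\zeta_k)\ge Y_{\tau_*\wedge\zeta_k}+a\one_{\{\zeta_k<\theta_a\}}$. Optional sampling therefore yields
\[
V_0\le\E_{\bP_k}[Y_{\theta_a\wedge\zeta_k}]\le\E_{\bP_k}[Y_{\tau_*\wedge\zeta_k}]\le V_0+\frac1k-a\,\bP_k(\zeta_k<\theta_a).
\]
Thus $\bP_k(\zeta_k<\theta_a)\le1/(ak)$, and
\[
\E_{\bP_k}[Y_{\theta_a}]\le\E_{\bP_k}[Y_{\theta_a\wedge\zeta_k}]+2C\,\bP_k(\zeta_k<\theta_a)\le V_0+\frac1k+\frac{2C}{ak}.
\]
Average over $a\in[\eps,2\eps]$, and let $k\to\infty$ along the subsequence. By part 1), $\E_{\bP_*}[F_\eps]\le V_0$. Letting $\eps\downarrow0$ gives $\E_{\bP_*}[R(\tau_*,\gamma_*)]\le V_0$. The opposite inequality follows from \eqref{eq:opt}. \qed

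{\small
\begin{thebibliography}{99}

\bibitem{ROS}
{\sc E.~Bayraktar and S.~Yao}, {\em On the robust optimal stopping problem}, SIAM J. Control Optim., 52 (2014), pp.~3135--3175.

\bibitem{RDG}
{\sc E.~Bayraktar and S.~Yao}, {\em On the robust Dynkin game}, Ann. Appl. Probab., 27 (2017), pp.~1702--1755. arXiv:1506.09184.

\bibitem{RM}
{\sc E.~Bayraktar and S.~Yao}, {\em Optimal stopping with random maturity under nonlinear expectations}, Stochastic Process. Appl., 127 (2017). arXiv:1505.07533.

\bibitem{CK}
{\sc J.~Cvitani\'c and I.~Karatzas}, {\em Backward stochastic differential equations with reflection and Dynkin games}, Ann. Probab., 24 (1996), pp.~2024--2056.

\bibitem{Dolinsky}
{\sc Y.~Dolinsky}, {\em Hedging of game options under model uncertainty in discrete time}, Electron. Commun. Probab., 19 (2014), no.~19.

\bibitem{Dynkin}
{\sc E.~B. Dynkin}, {\em Game variant of a problem on optimal stopping}, Soviet Math. Dokl., 10 (1969), pp.~270--274.

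\bibitem{ETZ}
{\sc I.~Ekren, N.~Touzi, and J.~Zhang}, {\em Optimal stopping under nonlinear expectation}, Stochastic Process. Appl., 124 (2014), pp.~3277--3311.

\bibitem{JS}
{\sc J.~Jacod and A.~N. Shiryaev}, {\em Limit Theorems for Stochastic Processes}, second ed., Springer, Berlin, 2003.

\bibitem{KS}
{\sc I.~Karatzas and S.~E. Shreve}, {\em Brownian Motion and Stochastic Calculus}, second ed., Springer, New York, 1991.

\bibitem{LM}
{\sc J.-P. Lepeltier and M.~A. Maingueneau}, {\em Le jeu de Dynkin en th\'eorie g\'en\'erale sans l'hypoth\`ese de Mokobodski}, Stochastics, 13 (1984), pp.~25--44.

\bibitem{MPP}
{\sc A.~Matoussi, L.~Piozin, and D.~Possama\"i}, {\em Second-order BSDEs with general reflection and game options under uncertainty}, Stochastic Process. Appl., 124 (2014), pp.~2281--2321.

\bibitem{NZ}
{\sc M.~Nutz and J.~Zhang}, {\em Optimal stopping under adverse nonlinear expectation and related games}, Ann. Appl. Probab., 25 (2015), pp.~2503--2534.

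\bibitem{Per1}
{\sc M.~Perninge}, {\em A nonlinear Snell envelope representation for path-dependent controller-stopper games}, preprint, 2026. arXiv:2606.10494.

\bibitem{Per2}
{\sc M.~Perninge}, {\em Feedback stopping rules in path-dependent controller-stopper games}, preprint, 2026. arXiv:2607.22882.

\bibitem{STZ}
{\sc H.~M. Soner, N.~Touzi, and J.~Zhang}, {\em Dual formulation of second order target problems}, Ann. Appl. Probab., 23 (2013), pp.~308--347.

\bibitem{SV}
{\sc D.~W. Stroock and S.~R.~S. Varadhan}, {\em Multidimensional Diffusion Processes}, Springer, Berlin, 2006.

\end{thebibliography}
}

\end{document}
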